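\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[A short proof of precompactness of domains]{A short proof of Gromov-Hausdorff precompactness for domains with lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By packing inscribed balls at a single scale, we give a short proof of Xu's theorem that uniformly undistorted domains in possibly incomplete manifolds with Ricci curvature bounded below, taken with their length metrics, are precompact in the pointed Gromov-Hausdorff topology. The proof consists of one volume comparison and an induction on the radius, and it bounds the covering numbers explicitly.
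\end{abstract}
\maketitle

\section{Introduction}

Gromov \cite{Gromov} showed that complete Riemannian $n$-manifolds with $\Ric\ge -(n-1)$ form a precompact family in the pointed Gromov-Hausdorff topology. For domains with their length metrics this is false even in the Euclidean plane, so the boundary has to be controlled. Precompactness was obtained under curvature conditions on a smooth boundary by Kodani \cite{Kodani}, Anderson-Katsuda-Kurylev-Lassas-Taylor \cite{AKKLT} and Wong \cite{Wong}, and for non-collapsed manifolds with rough boundary by Perales-Sormani \cite{PS} and Perales \cite{Perales}. Xu \cite{Xu} then found a criterion that needs neither smoothness nor non-collapsing, and that applies to local covering spaces of balls.

In this paper we prove Xu's criterion by a direct count, which takes less than a page.

\subsection{Precompactness of undistorted domains}
We use the terminology of \cite{Xu}. Let $M$ be a Riemannian $n$-manifold without boundary, not necessarily complete. A \emph{domain} is a connected set $W\subset M$ contained in the closure of its interior $W^\circ$. Its length metric $d_W$ is the infimum of lengths of paths in $W$, so $d_M\le d_W$. We write $B_r(\cdot,M)$ and $B_r(\cdot,W)$ for open $r$-neighborhoods in $(M,d_M)$ and $(W,d_W)$. The \emph{intrinsic boundary} $\partial W$ is the boundary of $W^\circ$ in the completion of $(W,d_W)$, and the \emph{$t$-interior} is
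$$W_t^\circ=\{x\in W^\circ: d_W(x,\partial W)>t\}.$$
Finally, $V(r)$ is the volume of an $r$-ball in the hyperbolic $n$-space.

\begin{theorem}[Xu {\cite[Theorem 1.1]{Xu}}, with an explicit bound]\label{thm-main}
Fix $r_0,t_0>0$ and a positive function $s$ with $\lim_{t\to0}s(t)=0$. Denote by $\mathcal D(n,r_0,t_0,s)$ the family of pointed domains $(W,d_W,p)$ in Riemannian $n$-manifolds $M$ for which
\begin{enumerate}[label=\textup{(\thetheorem.\arabic*)},leftmargin=*]
\item\label{cond-ric} the closure of $B_{r_0}(W,M)$ in $M$ is complete, and $\Ric\ge-(n-1)$ on $B_{r_0}(W,M)$;
\item\label{cond-und} $B_{s(t)}(W_t^\circ,W)$ is dense in $(W,d_W)$ whenever $0<t\le t_0$.
\end{enumerate}
This family is precompact in the pointed Gromov-Hausdorff topology. More precisely, if
\begin{equation}\label{eq-scales}
0<\epsilon\le r_0/5,\qquad 0<t\le t_0,\qquad s(t)+t<\epsilon/2,
\end{equation}
then for every $R>0$ the ball $B_R(p,W)$ is covered by at most
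$$\left(\frac{V(5\epsilon)}{V(t)}\right)^{R/\epsilon}$$
open $\epsilon$-balls of $(W,d_W)$.
\end{theorem}

Domains satisfying \ref{cond-und} are called \emph{undistorted}. The examples in \cite[Sec.~2]{Xu} show that neither hypothesis can be dropped.

\begin{remark}\label{rem-interior}
The formula for $W_t^\circ$ in \cite{Xu} is printed with $x\in W$ in place of $x\in W^\circ$, and the inclusion $W_t^\circ\subset W^\circ$ is used in the proof (see \cite[proof of Lemma 4.4]{Xu}). The two formulas agree whenever $W^\circ$ is dense in $(W,d_W)$, for instance when $W$ is open. In general the inclusion has to be read as part of the definition, because the theorem fails without it; see Example \ref{ex-comb}.
\end{remark}

When $s(t)=\tau t$, the domain is said to be of \emph{$\tau$-Lipschitz type}. The covering bound also recovers the doubling property of such domains.

\begin{corollary}[Xu {\cite[Theorem 1.6]{Xu}}]\label{cor-doubling}
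There is a nondecreasing function $A:(0,\infty)\to[1,\infty)$, depending only on $n,r_0,t_0,\tau$, such that for all $W\in\mathcal D(n,r_0,t_0,\tau t)$, $x\in W$ and $r>0$,
$$0<\vol B_r(x,W)\le A(r)\vol B_{r/2}(x,W)<\infty.$$
\end{corollary}

\subsection{Comparison with earlier arguments}
The proof in \cite{Xu} passes through four successive precompactness statements. They concern locally doubling partial length spaces (Lemma 3.2 there), balls in incomplete manifolds (Lemma 4.1), intrinsic $r_0$-balls (Lemma 4.4), and finally whole domains. The first and last are proved by a Hopf-Rinow type argument on the supremum of the radii for which a subsequence converges. The other two each use an exhaustion and a diagonal sequence. We need none of these intermediate statements, and we take no Gromov-Hausdorff limit in bounding the covering numbers.

Our ingredients are known. Counting disjoint balls by volume comparison is Gromov's argument \cite{Gromov}. Sormani-Wei \cite[Proposition 3.1]{SW} applied it to small balls, and then counted larger nets, for relative $\delta$-covers. That a packing bound in a geodesic space propagates to larger radii is a standard fact; see Cavallucci-Sambusetti \cite[Lemma 4.7]{CS}, and cf.\ Lebedeva-Nepechiy \cite[Sec.~4]{LN} for incomplete spaces. Inscribed balls of proportional radius are the corkscrew condition of Jerison-Kenig \cite{JK}. They are a usual way to obtain volume doubling (cf.\ \cite{BS}), and Xu uses them for this purpose when $s$ is linear.

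For general $s$ the inscribed balls are not of proportional radius, and volume doubling may fail, as it does at an exponentially thin cusp. Our observation is that this does no harm. Gromov's principle allows the constants to depend on $\epsilon$, so both the packing and the propagation can be carried out at the one scale $\epsilon$.

Sec.~\ref{sec-prelim} states the two classical results that we use, followed by the example for Remark \ref{rem-interior}. Theorem \ref{thm-main} is proved in Sec.~\ref{sec-proof}, and Corollary \ref{cor-doubling} in Sec.~\ref{sec-doubling}.

\section{Preliminaries and an example}\label{sec-prelim}

The first result is \emph{Gromov's precompactness principle} (\cite{Gromov}, \cite[Theorem 8.1.10]{BBI}). A family of pointed metric spaces $(X,p)$ is precompact in the pointed Gromov-Hausdorff topology provided that, for every $R>0$ and every small $\epsilon>0$, the number of $\epsilon$-balls needed to cover $B_R(p)$ is bounded over the family. The centers need not lie in $B_R(p)$, since they can be moved there at the cost of doubling $\epsilon$. Points at infinite distance from $p$, if there are any, play no role.

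The second is the \emph{Bishop-Gromov inequality} (\cite{Gromov}, \cite[\S7.1]{Petersen}) in its usual local form. If $B_{r_0}(y,M)$ has complete closure and $\Ric\ge-(n-1)$ on it, then
\begin{equation}\label{eq-BG}
0<\vol B_r(y,M)\le\frac{V(r)}{V(t)}\vol B_t(y,M)<\infty\qquad\text{for }0<t\le r\le r_0.
\end{equation}
Completeness of $M$ is not needed, as only geodesics from $y$ of length less than $r_0$ are involved. Under \ref{cond-ric}, inequality \eqref{eq-BG} holds at every $y\in W$.

The following example only justifies Remark \ref{rem-interior}, and is not used in the proofs.

\begin{example}\label{ex-comb}
We show that $W_t^\circ$ cannot be replaced in Theorem \ref{thm-main} by $E_t=\{x\in W:d_W(x,\partial W)>t\}$. Let $C$ be the middle-thirds Cantor set, and let $h_1,h_2,\dots$ enumerate the rationals in $(0,1)$. To each gap $(a,a+3^{-m})$ of $C$ assign the point $q_a=(a,h_m)\in\mathbb R^2$, the segment $I_a=\{a\}\times[0,h_m]$ and the square $S_a=q_a+[0,3^{-m-1}]^2$. Let $W$ be the union of $Q=[0,1]\times[-1,0]$ and all the $I_a\cup S_a$. Then $W^\circ$ is the union of the open squares. The points $q_a$ accumulate at every point of $C\times[0,1]$, so $W$ is a domain.

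The vertical lines through the midpoints of the gaps meet $W$ only in $Q$. Hence a path in $W$ between two different sets $I_a\cup S_a$ must visit $Q$, and the infinitely many $q_a$ with $h_m\ge1/2$ have mutual distances at least $1$. Thus $(W,d_W)$ is bounded but not totally bounded.

On the other hand, let $t\le1/4$. The set $E_t$ contains the points of each square farther than $t$ from its sides, and the points of each $I_a$ farther than $t$ from its ends. So a square or segment of side greater than $2t$, in particular $Q$, lies within $2t$ of $E_t$. Smaller squares have diameter at most $3t$, and shorter segments at most $2t$. Descending from $S_a$ along $I_a$ to $Q$, we get $d_W(x,E_t)\le7t$ for all $x\in W$. Hence \ref{cond-und} holds for the sets $E_t$ with $s(t)=8t$.
\end{example}

\section{Gromov-Hausdorff precompactness via inscribed balls}\label{sec-proof}

In this section we prove Theorem \ref{thm-main}. We first unwind the definition of undistortedness: it says that each ball of $W$ contains a ball of $M$ of definite radius.

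\begin{lemma}\label{lem-inscribed}
Let $W$ satisfy \ref{cond-und}, and let $0<t\le t_0$ and $r>s(t)+t$. Then every ball $B_r(x,W)$ contains a ball $B_t(y,M)$.
\end{lemma}

\begin{proof}
Since $d_W(x,W_t^\circ)\le s(t)$, there is $y\in W_t^\circ$ with $d_W(x,y)<r-t$. It suffices to check that any path $\gamma$ in $M$ from $y$ of length less than $t$ stays in $W^\circ$, for then $B_t(y,M)\subset B_t(y,W)\subset B_r(x,W)$.

Suppose that $a$ is the first time with $\gamma(a)\notin W^\circ$. As $u\nearrow a$, the points $\gamma(u)\in W^\circ$ converge in the completion of $(W,d_W)$ to a point $\xi$ with $d_W(y,\xi)<t$. We have $\xi\notin W^\circ$, since otherwise $d_M\le d_W$ would give $\gamma(a)=\xi\in W^\circ$. So $\xi\in\partial W$, contradicting $y\in W_t^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $\epsilon$ and $t$ as in \eqref{eq-scales}, and put $K=V(5\epsilon)/V(t)\ge1$.

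\smallskip
\emph{Step 1. Every ball $B_{2\epsilon}(z,W)$ is covered by at most $K$ $\epsilon$-balls of $W$.}

Let $x_1,\dots,x_N\in B_{2\epsilon}(z,W)$ have mutual $d_W$-distances at least $\epsilon$. The balls $B_{\epsilon/2}(x_i,W)$ are disjoint, and by Lemma \ref{lem-inscribed} each contains a ball $B_t(y_i,M)$. Number them so that $B_t(y_1,M)$ has the least volume. They all lie in $B_{5\epsilon/2}(z,W)$, and hence in $B_{5\epsilon}(y_1,M)$. By \eqref{eq-BG} at $y_1\in W$,
$$N\vol B_t(y_1,M)\le\vol B_{5\epsilon}(y_1,M)\le K\vol B_t(y_1,M).$$
Thus $N\le K$. When $N$ is maximal, the balls $B_\epsilon(x_i,W)$ cover $B_{2\epsilon}(z,W)$.

\smallskip
\emph{Step 2. For each integer $k\ge1$, $B_{k\epsilon}(p,W)$ is covered by at most $K^{k-1}$ $\epsilon$-balls of $W$.}

This is clear for $k=1$. A path in $W$ of length less than $(k+1)\epsilon$ splits into one of length less than $k\epsilon$ followed by one of length less than $\epsilon$. Therefore
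$$B_{k\epsilon}(p,W)\subset\bigcup_jB_\epsilon(z_j,W)\quad\Longrightarrow\quad B_{(k+1)\epsilon}(p,W)\subset\bigcup_jB_{2\epsilon}(z_j,W),$$
and Step 1 completes the induction.

\smallskip
Taking $k=\lceil R/\epsilon\rceil$ gives the bound $K^{R/\epsilon}$. Since $s(t)\to0$, for every $0<\epsilon\le r_0/5$ there is a $t$ satisfying \eqref{eq-scales}, independent of $W$. Gromov's principle now gives the precompactness.
\end{proof}

\begin{remark}
The same proof gives the variants in \cite[Remarks 1.3--1.5]{Xu}. Condition \ref{cond-ric} is used only to bound $N$ in Step 1, and the points $y_i\in B_{5\epsilon}(y_1,M)$ there have mutual $d_M$-distances at least $t$. So it is enough that $M$ be a length space whose $r_0$-balls centered in $W$ are uniformly totally bounded over the family. For a suitable $r_0$, this holds if $M$ carries a uniformly locally doubling measure. The covering bounds also pass to the completion of $(W,d_W)$, with closed balls in place of open ones.
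\end{remark}

\section{Doubling property for domains of Lipschitz type}\label{sec-doubling}

For small radii we follow the inscribed ball argument of \cite[Sec.~3]{Xu}. For large radii we compare volumes along a path, as is also done there, but the number of balls now comes from Theorem \ref{thm-main}.

\begin{proof}[Proof of Corollary \ref{cor-doubling}]
Write $\mu(x,r)=\vol B_r(x,W)$, understood as outer measure if necessary, and set
$$\epsilon=\min\left\{\frac{r_0}5,\,t_0\right\},\qquad c=\frac1{4(\tau+1)},\qquad A_0=\sup_{0<r\le2\epsilon}\frac{V(2r)}{V(cr)}<\infty.$$

Let $r\le2\epsilon$. By Lemma \ref{lem-inscribed} with $t=cr$, the ball $B_{r/2}(x,W)$ contains some $B_{cr}(y,M)$. Since $B_r(x,W)\subset B_{2r}(y,M)$, inequality \eqref{eq-BG} gives
$$0<\mu(x,r)\le A_0\,\mu(x,r/2)<\infty.$$
In particular,
\begin{equation}\label{eq-chain}
\mu(z',\epsilon)\le\mu(z,2\epsilon)\le A_0\,\mu(z,\epsilon)\qquad\text{whenever }d_W(z,z')<\epsilon.
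\end{equation}

Now let $r>2\epsilon$ and $K=V(5\epsilon)/V(c\epsilon)$. By Theorem \ref{thm-main}, $B_r(x,W)$ is covered by at most $K^{r/\epsilon}$ balls $B_\epsilon(z_j,W)$, each of which we may assume meets it. Join $x$ to $z_j$ by a path in $W$ of length less than $r+\epsilon$, and cut the path into $\lceil r/\epsilon\rceil+1$ pieces of equal length. Applying \eqref{eq-chain} to each piece gives $\mu(z_j,\epsilon)\le A_0^{2+r/\epsilon}\mu(x,\epsilon)$. As $\mu(x,\epsilon)\le\mu(x,r/2)$, summing over $j$ shows that $\mu(x,r)$ is finite and that $A(r)=A_0^2(KA_0)^{r/\epsilon}$ works for all $r>0$.
\end{proof}

\end{document}
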